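# A short proof of the multiplicative Merino–Welsh inequality for chordal graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu, Dong and Xu recently proved that every connected bridgeless simple chordal graph satisfies $\alpha\alpha^*\ge\tau^2$, where $\alpha$, $\alpha^*$ and $\tau$ count acyclic orientations, totally cyclic orientations and spanning trees. We give a short elementary proof. We bound all three numbers by products over one elimination ordering and compare the products factor by factor. The argument also extends the theorem to chordal graphs with parallel edges and determines when equality holds.

## 1. Introduction

Let $\tau(G)$ be the number of spanning trees of a finite connected graph $G$. Let $\alpha(G)$ be the number of its acyclic orientations. Let $\alpha^*(G)$ be the number of its totally cyclic orientations, those in which every edge lies on a directed cycle.

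Merino and Welsh [10] conjectured that $\max\{\alpha(G),\alpha^*(G)\}\ge\tau(G)$ whenever $G$ has no loops or bridges. Conde and Merino [3] proposed the stronger additive form $\alpha(G)+\alpha^*(G)\ge2\tau(G)$ and the still stronger multiplicative form
$$\alpha(G)\,\alpha^*(G)\ge\tau(G)^2. \tag{MW}$$

**Previous results.** Inequality (MW) is known for loopless bridgeless graphs in several classes:

- threshold graphs (Conde and Merino [3]);
- series–parallel graphs (Noble and Royle [11]);
- graphs of pathwidth at most three (Ok [12]);
- various joins (Chen and Xie [2]);
- graphs with $n$ vertices and either at most $1.21(n-1)$ or at least $5.62(n-1)$ edges (Váli [13]).

Its analogue for matroids is false [1].

A simple graph is *chordal* if it has no induced cycle of length at least four. Conde and Merino suggested studying this class, and it was settled in October 2026.

**Theorem 1** (Xu, Dong and Xu [14]). *Every connected bridgeless simple chordal graph satisfies* (MW), *and hence also the additive and original Merino–Welsh inequalities.*

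To our knowledge, [14] contains the only previous proof. It decomposes the graph by blocks and clique trees. It treats rooted 2-trees through a six-parameter calculus of two-terminal graphs, and compares tree counts by Rayleigh monotonicity. It then handles separately the attachment of large cliques, of $K_4$ along an edge, and of $K_4$ along a triangle, each decorated with 2-trees.

**What is new.** Section 2 gives a complete proof of Theorem 1 in three short lemmas, without any of that machinery. Section 3 uses the same argument to prove the following extension.

**Theorem 2.** *Let $G$ be a connected loopless bridgeless multigraph whose underlying simple graph is chordal. Then $G$ satisfies* (MW). *Equality holds if and only if $G$ is obtained from a tree, possibly $K_1$, by doubling every edge.*

**The idea.** Adding a vertex of degree $d$ multiplies $\alpha$ by at least $d+1$ (see [9]) and $\alpha^*$ by at least $2^d-2$ (see [3]). These bounds are too weak for a direct induction. For example, adding a vertex of degree two to a triangle multiplies $\tau^2$ by $64/9>6$.

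Two observations close the gap. First, if we contract from the start of an elimination ordering, the factor $2^d-2$ improves to $2^d-1$ at every vertex that is the middle vertex of some triangle. Second, if we apply Gaussian elimination to the Laplacian from the other end, a pivot can exceed $d$ only at those same vertices. Moreover, the pivots together obey a linear inequality.

The underlying operations are standard. They are deletion–contraction on a parallel class, used for this conjecture in [8, 13], and the star–mesh transformation (see [5]). The exponential weight in Lemma 5, including its constant, was suggested by inequality (4.1) of [14] for 2-trees. We use no result of [14].

**Facts used.** We rely on three classical facts.

1. The vertices of a chordal graph can be ordered so that the earlier neighbours of each vertex form a clique (Dirac [4]).
2. The number $\tau(G)$ is the determinant of the Laplacian of $G$ with the row and column of one vertex deleted (the matrix–tree theorem; see [7]).
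3. For a multigraph $H$, we have $\alpha^*(H)=2\alpha^*(H-e)$ if $e$ is a loop, and $\alpha^*(H)=\alpha^*(H-e)+\alpha^*(H/e)$ if $e$ is neither a loop nor a bridge. This is the recurrence for the Tutte evaluation $\alpha^*(H)=T_H(0,2)$ (see [6]).

## 2. Proof of Theorem 1

All three counts equal $1$ for $K_1$, so let $G$ be a connected bridgeless simple chordal graph with $n\ge2$ vertices. Order them as $v_1,\dots,v_n$ so that the set $N_i$ of earlier neighbours of $v_i$ is a clique, and put $d_i=|N_i|$.

Deleting a vertex whose neighbours form a clique cannot disconnect a graph. Hence every $G[v_1,\dots,v_i]$ is connected, and $d_i\ge1$ for $i\ge2$. All sums and products over $i$ run from $2$ to $n$. In particular, $\sum_i d_i=|E(G)|$.

Define
$$\varepsilon_i=\begin{cases}1&\text{if $G$ has a triangle $v_hv_iv_j$ with $h<i<j$,}\\0&\text{otherwise.}\end{cases}$$
For $i\ge2$ we have
$$\varepsilon_i=0\quad\Longrightarrow\quad d_i\ge2. \tag{1}$$
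Indeed, take $v_h\in N_i$. The edge $v_hv_i$ is not a bridge. A shortest cycle through it has no chord, so it is a triangle. If $\varepsilon_i=0$, the third vertex of this triangle also precedes $v_i$.

### Orientations

**Lemma 3.** *We have*
$$\alpha(G)\ge\prod_i(d_i+1)\qquad\text{and}\qquad\alpha^*(G)\ge\prod_i\bigl(2^{d_i}-2+\varepsilon_i\bigr).$$

*Proof.* Given an acyclic orientation of $G[v_1,\dots,v_{i-1}]$, list its vertices so that all edges point forward. Insert $v_i$ at the start of the list or immediately after one of its $d_i$ neighbours there, and direct the new edges forward. This gives $d_i+1$ distinct acyclic extensions, which proves the first bound.

For the second bound, let $G_i$ be the multigraph obtained from $G$ by identifying $v_1,\dots,v_i$ and deleting the resulting loops. Thus $G_1=G$ and $G_n=K_1$.

Fix $i\ge2$. In $G_{i-1}$, exactly $d_i$ parallel edges join the identified vertex $r$ to $v_i$. Let $H_k$ be $G_{i-1}$ with only $k$ of these edges kept. Contracting one of them in $H_k$ gives $G_i$ with $k-1$ loops added. Provided that edge is not a bridge of $H_k$, Fact 3 gives
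$$\alpha^*(H_k)=\alpha^*(H_{k-1})+2^{k-1}\alpha^*(G_i). \tag{2}$$

Thus (2) holds for $2\le k\le d_i$. If $\varepsilon_i=1$, it also holds for $k=1$, because a triangle $v_hv_iv_j$ with $h<i<j$ supplies the path $r\,v_j\,v_i$. In either case $\alpha^*(H_1)\ge\varepsilon_i\,\alpha^*(G_i)$, and so
$$\alpha^*(G_{i-1})=\alpha^*(H_1)+\sum_{k=2}^{d_i}2^{k-1}\alpha^*(G_i)\ge\bigl(2^{d_i}-2+\varepsilon_i\bigr)\alpha^*(G_i).$$
Apply this for $i=2,\dots,n$. ∎

### Spanning trees

**Lemma 4.** *There are real numbers $s_i\ge d_i$ $(2\le i\le n)$, with $s_i=d_i$ whenever $\varepsilon_i=0$, such that*
$$\tau(G)=\prod_i s_i\qquad\text{and}\qquad\sum_i\Bigl(1+\frac1{d_i}\Bigr)s_i\le2\sum_i d_i.$$

*Proof.* Give every edge weight $1$, and remove $v_n,v_{n-1},\dots,v_2$ in turn as follows. When $v_i$ is reached, let $c_a$ be the current weight of the edge $av_i$ for $a\in N_i$, and put $s_i=\sum_{a\in N_i}c_a$. Delete $v_i$. For each pair $\{a,b\}\subseteq N_i$, add $c_ac_b/s_i$ to the weight of the edge $ab$. This edge exists because $N_i$ is a clique.

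Weights never decrease, so $s_i\ge d_i$. An edge $v_hv_i$ with $h<i$ gains weight only when a common neighbour $v_j$ with $j>i$ is removed. Hence $s_i=d_i$ if $\varepsilon_i=0$.

Each removal is a step of Gaussian elimination. Let $L$ be the current weighted Laplacian with the row and column of $v_1$ deleted, and put $c_a=0$ for $a\notin N_i$. Pivoting on the diagonal entry $s_i$ at $v_i$ gives $\det L=s_i\det L'$, where
$$L'_{ab}=L_{ab}-\frac{c_ac_b}{s_i}\qquad(a,b\in\{v_2,\dots,v_{i-1}\}).$$
The matrix $L'$ is the corresponding Laplacian for the new weights. This is clear off the diagonal. On the diagonal, the weighted degree of $a$ changes by $-c_a+c_a(s_i-c_a)/s_i=-c_a^2/s_i$, as required. The process ends with the empty matrix, so the matrix–tree theorem gives $\tau(G)=\prod_i s_i$.

Finally, removing $v_i$ lowers the total edge weight by
$$s_i-\sum_{\{a,b\}\subseteq N_i}\frac{c_ac_b}{s_i}=\frac{s_i}{2}+\frac1{2s_i}\sum_{a\in N_i}c_a^2\ge\frac12\Bigl(1+\frac1{d_i}\Bigr)s_i,$$
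since $\sum_a c_a^2\ge s_i^2/d_i$ by the Cauchy–Schwarz inequality. The total weight starts at $\sum_i d_i$ and ends at $0$. Summing over $i$ completes the proof. ∎

### Comparing the factors

Put $q=\exp(2/5)$, so that $1.49<q<1.5$. For an integer $d\ge1$ and a real number $s>0$, let
$$F_d(s)=s^2\,q^{\,2d-(1+1/d)s}.$$

**Lemma 5.**

(a) *If $d\ge2$, then $F_d(d)<(d+1)(2^d-2)$.*

(b) *If $s\ge d\ge1$, then $F_d(s)<(d+1)(2^d-1)$.*

*Proof.* (a) We have $F_d(d)=d^2q^{d-1}$. The cases $d=2$ and $d=3$ read $4q<6$ and $9q^2<24$. For $d\ge4$ it suffices to show that $dq^{d-1}<2^d-2$. This holds at $d=4$, since $4q^3<13.5$. Increasing $d$ by one multiplies the left side by at most $5q/4<2$ and the right side by more than $2$.

(b) The logarithmic derivative of $F_d$ is $\frac2s-\frac{2(d+1)}{5d}$. So $F_d$ increases up to $s^*=5d/(d+1)$ and decreases afterwards. If $d\ge4$, then $s^*\le d$, so $F_d(s)\le F_d(d)$ and (a) applies. For $d=1,2,3$, the maximum value $F_d(s^*)=(s^*)^2q^{2d-5}$ is, respectively,
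$$\frac{25}{4q^3}<2,\qquad\frac{100}{9q}<9,\qquad\frac{225\,q}{16}<28.$$
These are the required bounds. ∎

**Proof of Theorem 1.** If $\varepsilon_i=0$, then $s_i=d_i\ge2$ by Lemma 4 and (1), so Lemma 5(a) bounds $F_{d_i}(s_i)$. If $\varepsilon_i=1$, Lemma 5(b) bounds it. By Lemma 4, the exponents $2d_i-(1+1/d_i)s_i$ have a nonnegative sum. Using Lemma 3 in the last step, we obtain
$$\tau(G)^2=\prod_i s_i^2\;\le\;\prod_iF_{d_i}(s_i)\;<\;\prod_i(d_i+1)\bigl(2^{d_i}-2+\varepsilon_i\bigr)\;\le\;\alpha(G)\,\alpha^*(G).$$
The other two forms follow from $\max\{\alpha,\alpha^*\}\ge(\alpha+\alpha^*)/2\ge\sqrt{\alpha\alpha^*}$. ∎

## 3. Parallel edges: proof of Theorem 2

This section is not needed for Theorem 1.

Let $G$ be as in Theorem 2, with $n\ge2$ vertices. Define the ordering, $d_i$ and $\varepsilon_i$ from the underlying simple graph. Let $m_i\ge d_i$ be the number of edges from $v_i$ to earlier vertices. If $m_i=1$, the single such edge is not a bridge and has no parallel edge. As in the proof of (1), it lies in a triangle, whose third vertex must follow $v_i$. So $m_i=1$ implies $\varepsilon_i=1$.

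In the proof of Lemma 3, the parallel class between $r$ and $v_i$ now has $m_i$ edges, and nothing else changes. Hence
$$\alpha(G)\,\alpha^*(G)\ge\prod_i(d_i+1)\bigl(2^{m_i}-2+\varepsilon_i\bigr).$$

In the proof of Lemma 4, work on the underlying simple graph and take the multiplicities as initial weights. We obtain $s_i\ge m_i$, with equality if $\varepsilon_i=0$. The initial total weight is $\sum_i m_i$, so
$$\tau(G)^2\le\prod_i s_i^2\,q^{\,2m_i-(1+1/d_i)s_i}.$$

Fix $i$, drop the subscripts, and put $y=(1+1/d)s$. Since $s\ge m\ge d$, we have $y\ge m+1$. It suffices to prove
$$\Phi:=\frac{s^2q^{2m-y}}{d+1}=\frac{d^2}{(d+1)^3}\,y^2q^{2m-y}\;\le\;2^m-2+\varepsilon. \tag{3}$$

The quantity $d^2/(d+1)^3$ is at most $4/27$, its value at $d=2$. The function $y^2q^{-y}$ increases up to $y=5$ and decreases afterwards. In particular, $\Phi\le\frac{100}{27}q^{2m-5}$. We now check (3).

- If $m=1$, then $d=\varepsilon=1$, and $\Phi=F_1(s)/2<1$ by Lemma 5(b).
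- If $m=2$ and $\varepsilon=0$, then $s=2$. So $\Phi=2$ when $d=1$, and $\Phi=4q/3<2$ when $d=2$.
- If $m=2$ and $\varepsilon=1$, then $\Phi\le100/(27q)<3$.
- If $m=3$, then $\Phi\le100q/27<6$.
- If $m\ge4$, then $y\ge m+1\ge5$, so $\Phi<\frac4{27}(m+1)^2(3/2)^{m-1}$. For $m=4,5,6$ this bound equals $12.5$, $27$, $55.125$, while $2^m-2$ equals $14$, $30$, $62$. From $m=6$ on, each step multiplies the bound by at most $\frac32\left(\frac87\right)^2<2$, so it stays below $2^m-2$.

This proves (3), and hence (MW).

Inequality (3) is strict unless $(d,m)=(1,2)$. Equality in (MW) therefore forces $d_i=1$ and $m_i=2$ for every $i\ge2$, so that $G$ is a tree with every edge doubled. Conversely, such a graph has $\tau=\alpha=\alpha^*=2^{n-1}$. ∎
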